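\documentclass{amsproc}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SM}{\mathcal M}
\newcommand{\SLL}{\mathcal L}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\RR}{\mathrm R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Cubic Moment of Maass-form $L$-functions]{The Cubic Moment of Maass-form $L$-functions on Intervals of Logarithmically Small Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectral cubic moment for $\SL_2(\Z)$ satisfies
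\[
\sum_{t_f\le T}\frac{2L(\frac12,f)^3}{L(1,\mathrm{Sym}^2f)}+\frac2\pi\int_0^T\frac{|\zeta(\frac12+it)|^6}{|\zeta(1+2it)|^2}\,dt=T^2P_3(\log T)+O(T\log^{5/2}T).
\]
The error term was previously known to be $O(T^{1+\varepsilon})$, by a theorem of Qi. It is now smaller than the contribution of a single unit interval. On $[T-H,T+H]$ we also obtain the error term $O(T\log^2T\log(2+H))$. Consequently the expected asymptotic holds on every such interval as soon as $H\log T\to\infty$.
\end{abstract}

\subjclass[2020]{11F66, 11F12, 11L07}
\keywords{Maass cusp forms, cubic moment, short intervals, exponential sums.}
\maketitle

\section{Introduction}

\subsection{Ivi\'c's Problem for the Cubic Moment}
Let $f$ run through an orthonormal basis of Hecke--Maass cusp forms for $\SL_2(\Z)$. Write $\frac14+t_f^2$ for the Laplace eigenvalue of $f$, and put $\omega_f=2/L(1,\mathrm{Sym}^2f)$. Consider
\[
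\SM_3(T)=\sum_{t_f\le T}\omega_fL(\tfrac12,f)^3+\frac2\pi\int_0^T\frac{|\zeta(\frac12+it)|^6}{|\zeta(1+2it)|^2}\,dt ,
\]
to which only even forms contribute. Let $\SM_3(T,H)$ be the same expression taken over $[T-H,T+H]$, and let $\SM_3^\natural(T,M)$ be the one taken over $[0,\infty)$ with the weight $k_{T,M}(t)=e^{-(t-T)^2/M^2}+e^{-(t+T)^2/M^2}$.

Ivi\'c \cite{Iv2} evaluated $\SM_3(T)$ with an error $O(T^{8/7+\varepsilon})$ and predicted that $O(T^{1+\varepsilon})$ is admissible. Qi \cite{Qi} confirmed this. More precisely, he proved
\begin{equation}\label{qi}
\SM_3(T,H)=\int_{T-H}^{T+H}tP_3^\natural(\log t)\,dt+O(T^{1+\varepsilon}),\qquad T^\varepsilon\le H\le T/3,
\end{equation}
and obtained the same error term for $\SM_3^\natural(T,M)$. As we shall see, the cubic polynomial here can be written as
\begin{equation}\label{poly}
P_3^\natural(\log t)=\frac2{\pi^2}\operatorname*{Res}_{v=0}\zeta(1+v)^4\Big(\frac t{2\pi}\Big)^{2v}=\frac8{3\pi^2}\log^3t+\cdots.
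\end{equation}

\subsection{Main Results}
We remove both occurrences of $T^\varepsilon$ from \eqref{qi}.

\begin{thm}\label{main}
Uniformly for $T\ge3$ and $0\le H\le T/3$,
\[
\SM_3(T,H)=\int_{T-H}^{T+H}tP_3^\natural(\log t)\,dt+O\Big(T\log^2T\,\min\big\{\log(2+H),\sqrt{\log T}\big\}\Big).
\]
\end{thm}

\begin{cor}\label{long}
Define the cubic polynomial $P_3$ by $(t^2P_3(\log t))'=tP_3^\natural(\log t)$. Then
\[
\SM_3(T)=T^2P_3(\log T)+O(T\log^{5/2}T).
\]
\end{cor}

\begin{cor}\label{short}
If $H\le T/3$ and $H\log T\to\infty$, then
\[
\SM_3(T,H)\sim\frac{16}{3\pi^2}HT\log^3T .
\]
Moreover $\SM_3(T,1/\log T)\ll T\log^2T$, and in particular $\omega_fL(\frac12,f)^3\ll t_f\log^2t_f$.
\end{cor}

The proof also shows how the error decreases under smoothing.

\begin{thm}\label{smooth}
There is an absolute constant $\delta>0$ such that, for $1\le M\le T^{1-\varepsilon}$,
\[
\SM_3^\natural(T,M)=\int_1^\infty k_{T,M}(t)\,tP_3^\natural(\log t)\,dt+O_\varepsilon\Big(T\log^2T\exp\Big(-\delta\frac{\log^2M}{\log T}\Big)\Big).
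\]
\end{thm}

\subsection{Background and Method}
Conrey and Iwaniec \cite{CI} treated a cubic moment by a trace formula and Poisson summation in three variables, and Young \cite{Yo} developed this in the spectral aspect. We begin in the same way. The dual sum is an oscillatory fourth moment of $\zeta(s)$, in accordance with Motohashi's formula \cite{Mo}. Exact identities in this direction are due to Kwan \cite{Kw} and, for holomorphic forms, to Frolenkov \cite{Fr}, who deduced an upper bound by a power of the logarithm of the weight. Estimating that fourth moment in absolute value gives \eqref{qi} and the earlier upper bound of Ivi\'c \cite{Iv1}. Even for a unit interval, however, the best this could yield is $O(T\log^4T)$, which exceeds the main term. We need three further ingredients.

First, we improve on the large sieve for the dual sum whenever its four variables are not all of the same critical size. Consider an exponential sum of length $N$ whose phases have size $U=MN$. Since its index is an integer, it is almost fixed by a Hamiltonian flow at time about $1/M$. We show that two such sums have correlation $O(\exp(-\delta\log^2M/\log U))$ if certain iterated Poisson brackets of their Hamiltonians are not too small (\S\S\ref{s:lie}, \ref{s:corr}). The proof repeatedly takes a tensor square after a partial Fourier transform. Each step squares the correlation and takes the square root of $U$. Doubling the depth of commutators is the idea of the Solovay--Kitaev algorithm \cite{DN}, and related inductions on scales give spectral gaps in the work of Dolgopyat \cite{Do} and Varj\'u \cite{Va}. For another way of exploiting a nonlinear phase, see Cohen and Dyatlov \cite{CD}. We produce the two sums by averaging over overlapping Farey arcs, in the spirit of Jutila \cite{Ju}.

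Second, this gives nothing for $\log M\ll\sqrt{\log T}$. There we arrange that all divisor sums have weights of mean zero, which reduces their mean square from $\log^3T$ to $\log^{3/2}T$.

Third, the dual sum grows exponentially with $1/H$ once $H<1$. We split $L(\frac12,f)=\sum_jD_j(f)$ and study each $D_j$ only down to the scale that its own saving permits. Below that scale we use the positivity of $L(\frac12,f)D_j(f)^2$.

\subsection{Remarks}
For bounded $H$, the error in Theorem \ref{main} is the expected mass of an interval of length $1/\log T$. This is the resolution reached for the zeroth moment in the Weyl laws of B\'erard \cite{Be} and Xiaoqing Li \cite{Li}. We have not been able to prove the bound $O(T\log^2T)$ for long intervals. The extra factor $\sqrt{\log T}$ counts the dyadic frequencies at which our first ingredient gives no saving. An error $O(T^{1-\delta})$ in Corollary \ref{long} would imply a sub-Weyl bound for $L(\frac12,f)$.

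By \eqref{poly}, the main term of $\SM_3(T)$ is that of $4\sum_{n\le x}\tau_4(n)$ with $x=(T/2\pi)^2$, and unit intervals correspond to intervals of length $\asymp\sqrt x$. For comparison, Garaev, Luca and Nowak \cite{GLN} evaluated sums of $\tau_4$ over intervals that are long compared with $\sqrt x\log x$.

\section{Preliminaries}

\subsection{Conventions}
We assume that $T$ is large. The letters $C$ and $\delta$ denote large and small positive constants, which may change from line to line. We put
\[
K=\sqrt{\log T},\qquad E(y)=\exp(-\delta y^2/\log T).
\]
A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. Unless an order is specified, bounds for derivatives are meant for all orders, with constants depending on the order. Repeated partial integration and the complete stationary phase expansion are used as in \cite[Theorems 7.7.1, 7.7.5]{Ho}.

\subsection{Kuznetsov Trace Formula}
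Let $\mu$ be the measure which gives mass $\omega_f$ to each cusp form, even or odd, and has density $2\,dt/(\pi|\zeta(1+2it)|^2)$ on the Eisenstein series with parameter $t=t_f>0$. Write $\lambda_f(n)$ for the Hecke eigenvalues, $\epsilon_f$ for the parity, and $L(f)=L(\frac12,f)$. For an Eisenstein series, $\epsilon_f=1$ and $L(f)=|\zeta(\frac12+it_f)|^2$. We always have $L(f)\ge0$ \cite{KS}, and $L(f)=0$ if $f$ is odd. Set $\widehat h(r)=\int h(t)e^{2itr}dt$.

\begin{lem}\label{kuz}
Suppose that $\widehat h\in C_c^\infty[-\log T,\log T]$, that $h\ll T^C$ on $\R$, and that $h(t)\ll_A(T+|t|)^{-A}$ for real $t\notin[T/10,10T]$. Put
\[
\psi(z)=\frac4{\pi^2}\int_\R\cos(z\sinh r)g(r)\,dr,\qquad g(r)=\int_\R th(t)e^{2itr}dt .
\]
For $n_i\le T^4$ and $B$ large in terms of $A$, the integral $\int\epsilon_f\lambda_f(n_1)\lambda_f(n_2)\lambda_f(n_3)h(t_f)\,d\mu$ equals
\[
\sum_{c\le T^B}\frac1{c^2}\sum_{a\in(\Z/c\Z)^3}e\Big(\frac{a_1a_2a_3+n\cdot a}c\Big)\psi\Big(\frac{4\pi\sqrt{n_1n_2n_3}}c\Big)+O(T^{-A}).
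\]
\end{lem}

\begin{proof}
The opposite sign formula \cite[Theorem 2.4]{Mo} states that
\[
\int\epsilon_f\lambda_f(m)\lambda_f(n)\big(h(t_f)+h(-t_f)\big)d\mu=\sum_c\frac{S(m,-n;c)}c\,\psi_0\Big(\frac{4\pi\sqrt{mn}}c\Big),
\]
where $\psi_0(z)=8\pi^{-2}\int t\sinh(\pi t)K_{2it}(z)h(t)\,dt$. The usual contour shift gives $\psi_0(z)\ll T^Cz^{2/3}$ for $z\le1$, so Weil's bound allows us to truncate the sum. We may then drop $h(-t_f)$ and replace $\sinh(\pi t)$ by $\cosh(\pi t)$. The identity $2\cosh(\pi t)K_{2it}(z)=\int\cos(z\sinh r)e^{2itr}dr$ turns $\psi_0$ into $\psi$. Finally, use the Hecke relation and
\[
\sum_ae\Big(\frac{a_1a_2a_3+n\cdot a}c\Big)=c\sum_{d\mid(n_1,n_2,c)}d\,S\Big(n_3,-\frac{n_1n_2}{d^2};\frac cd\Big),
\]
which follows on summing over $a_1,a_2$ with $d=(a_3,c)$ fixed.
\end{proof}

\subsection{Divisor Sums with Weights of Mean Zero}
For a function $F$ on $\R$ put
\[
\alpha_F(n)=\sum_{a\mid n}F(\log a),\qquad \alpha_F^{(2)}(n)=\sum_{k_1k_2k_3k_4=n}F(\log k_1k_3)\overline{F(\log k_2k_3)} .
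\]

\begin{lem}\label{div}
Let $J\ge1$. Suppose that $F$ is supported in an interval of length $O(J)$, that $F,F'\ll1$, and that $\int F=0$. Then, for $0<Y\le N$, the sums of $\alpha_F^{(2)}(n)$ and of $|\alpha_F(n)|^2$ over $N<n\le N+Y$ are both $O(YJ^3+N^{4/5})$.
\end{lem}

\begin{proof}
Extracting the greatest common divisor of two divisors of $n$ shows that $|\alpha_F(n)|^2$ is a sum of terms $\pm\alpha^{(2)}_{F(\cdot+\log q)}(n/q^2)$ over squarefree $q$ with $q^2\mid n$, the sign depending only on $q$. So it suffices to treat $\alpha_F^{(2)}$.

Insert a smooth dyadic partition of $(0,\infty)$ in each $k_i$. In a given box, replace the sum over the largest variable by an integral, at a cost $O(N^{3/4})$. These errors total $O(N^{4/5})$. The result is smooth in the other three variables. Their sum is $O(Y)$, and it differs from the corresponding integral by $O(Y/\min k_i)$.

Let $\log A$ lie in the support of $F$, and put $y=\log\min\{k_3,A/k_3,Nk_3/A^2\}$. Then $\log\min k_i=y+O(J)$, and each dyadic range of $k_3$ carries $O(J^2)$ boxes. The ranges with $y<-CJ$ are empty. The $O(J)$ ranges with $|y|\le CJ$ contribute $O(YJ^3)$. In any other range the integrals add up to zero, because integration in $k_4$ gives $Y/k_1k_2k_3$ and $\int F=0$. The remaining errors total $O(YJ^2\sum e^{-y/2})=O(YJ^2)$.
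\end{proof}

\subsection{A Remez Inequality}
The next result is due to Brudnyi; see \cite[\S1, in particular Proposition 1.7]{Br}.

\begin{lem}\label{remez}
Let $I$ be a real interval. Let $G$ be holomorphic in the concentric disc of diameter $\frac43|I|$, and suppose that $G$ is constant or takes no value more than $p$ times there. Then $\sup_I|G|\le(4|I|/|I'|)^{Cp}\sup_{I'}|G|$ for every measurable $I'\subset I$.
\end{lem}

\section{Analysis of Almost Invariant Vectors}\label{s:lie}

Let $\Lambda$ exceed a large absolute constant. Let $\fn$ be a real nilpotent Lie algebra with a norm such that
\[
\dim\fn\le\Lambda,\qquad |[X,Y]|\le\Lambda|X||Y| .
\]
Fix $\sA,\sB\in\fn$ of norm at most $1$, and fix $0<\theta\le\Lambda^{-2}$. A pair of vectors $(v,u)$ in a unitary representation of the simply connected group $\exp\fn$ has \emph{type} $(F,\nu)$ if $\|v\|,\|u\|\le1$ and
\begin{gather*}
\|e^Xv-v\|,\ \|e^Xu-u\|\le F|X|\quad(X\in\fn),\\
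\|e^{\theta\sA}v-v\|,\ \|e^{\theta\sB}u-u\|\le\theta\nu^2 .
\end{gather*}
Let $\Omega(Z;F,\nu)$ be the supremum of $|\langle e^{sZ}v-v,u\rangle|$ over $|s|\le\nu/F$, all representations, and all pairs of this type. Approximating $s$ by a multiple of $\theta$ gives
\begin{equation}\label{base}
\Omega(\sA;F,\nu),\ \Omega(\sB;F,\nu)\le\nu^3/F+F\theta .
\end{equation}

Suppose that $\nu\ge\Lambda^2$ and $|W|\le\nu/F\le\Lambda^{-2}$. If $(v,u)$ has type $(F,\nu)$, then so do
\begin{equation}\label{stable}
(\tfrac13e^Wv,\,u)\quad\text{and}\quad(\tfrac14(e^Wv-v),\,u).
\end{equation}
Indeed, $|\Ad(e^{-W})X-X|\ll\Lambda|W||X|$, so passing from $v$ to $e^Wv$ at most doubles $F$ and adds $O(\Lambda\theta\nu)$ to $\theta\nu^2$.

The \emph{tent} of a norm $|\cdot|_*$ on $\fn$ is the function $\chi(X)=c_*\max\{0,1-|X|_*\}$ with $\|\chi\|_2=1$. In polar coordinates one sees that $c_*$ times the indicator function of the unit ball has $L^2$-norm $O(\Lambda)$. Hence a measure preserving change of variable which moves the relevant points by at most $y$ in this norm changes $\chi$ by $O(\Lambda y)$ in $L^2$.

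\begin{lem}\label{step}
Let $Z=[X,Y]$ with $|X|,|Y|,|Z|\le1$. Let $\nu\ge\Lambda^2$ and $0<\epsilon\le1$, and put
\[
\nu'=\nu\Lambda^6\epsilon^{-4},\qquad F'=\Lambda^3\sqrt{F\nu'/\epsilon}.
\]
If $F\ge\nu'^{10}$, then $\Omega(Z;F,\nu)^2\ll\epsilon+\Omega(X;F',\nu')+\Omega(Y;F',\nu')$.
\end{lem}

\begin{proof}
Put $r=(\epsilon/F\nu')^{1/2}$ and $S=\nu'/F'$, so that $F'=\Lambda^3/r$. The hypotheses imply
\begin{equation}\label{small}
\Lambda^2S,\quad\Lambda FrS,\quad\Lambda^2FS^3,\quad\Lambda S^2/r,\quad\Lambda\nu/Fr\ \le\ \epsilon .
\end{equation}

Let $(\pi,\mathcal H)$ be a representation, and let $\chi$ be the tent of $|\cdot|/r$. For $v\in\mathcal H$, let $\widehat v\in L^2(\fn^*;\mathcal H)$ be the unitary Fourier transform of $X'\mapsto\chi(X')\pi(e^{X'})v$. The map $v\mapsto\widehat v$ is an isometry. The group acts on $L^2(\fn^*;\mathcal H)$ through $\pi$ on the values, and also by $(\sigma(g)\varphi)(\ell)=\pi(g)\varphi(\ell\circ\Ad g)$. If $v$ belongs to a pair of type $(F,\nu)$ and $|W|\ll\Lambda^{-2}$, then
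\begin{align}
\|\widehat{e^Wv}-\sigma(e^W)\widehat v\|&\ll\Lambda^2|W|,\label{ea}\\
\|\widehat{e^Wv}-e^{i\ell(W)}\widehat v\|&\ll\Lambda|W|/r,\label{eb}\\
\|\widehat{e^Wv}-\pi(e^W)\widehat v\|&\ll\Lambda Fr|W|.\label{ec}
\end{align}
To see this, undo the Fourier transform. Then \eqref{ea} compares $\chi$ with $\chi\circ\Ad(e^{-W})$. Next, \eqref{eb} compares $\chi$ with $\chi(\cdot+W)$ and $e^{X'}e^Wv$ with $e^{X'+W}v$. Finally, \eqref{ec} compares $e^{X'}e^Wv$ with $e^We^{X'}v$. The last two differences are $O(F\Lambda r|W|)$ by the Baker--Campbell--Hausdorff formula, and $Fr^2\le1$.

Define $\mathcal N:\mathcal H\to\mathcal H\otimes\overline{\mathcal H}$ by $\mathcal Np=p\otimes\bar p/\|p\|$ and $\mathcal N0=0$. This map preserves norms, is $3$-Lipschitz, and ignores scalar factors of modulus one. Applied pointwise, it intertwines $\sigma$ with the analogous unitary representation $\pi'$ on $L^2(\fn^*;\mathcal H\otimes\overline{\mathcal H})$.

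Now let $(v_0,u)$ have type $(F,\nu)$, let $|s_0|\le\nu/F$, and set $v=\frac14(e^{s_0Z}v_0-v_0)$. We must bound $|\langle v,u\rangle|^2$. Put $v^\sharp=\mathcal N\widehat v$ and $u^\sharp=\mathcal N\widehat u$. By \eqref{stable}, \eqref{ea} and \eqref{eb}, the element $e^W$ moves these vectors by $O(\Lambda^2|W|/r)$; this is trivially true for $|W|>\Lambda^{-2}$ as well. By \eqref{ea} alone, $e^{\theta\sA}$ moves $v^\sharp$, and $e^{\theta\sB}$ moves $u^\sharp$, by $O(\theta\nu^2)$. So $(v^\sharp,u^\sharp)$ has type $(F',\nu')$. Cauchy--Schwarz gives
\[
|\langle v,u\rangle|^2\le\int\frac{|\langle\widehat v(\ell),\widehat u(\ell)\rangle|^2}{\|\widehat v(\ell)\|\,\|\widehat u(\ell)\|}\,d\ell=\langle v^\sharp,u^\sharp\rangle .
\]
Let $g_s=e^{s_1X}e^{s_2Y}$ for $s\in[0,S]^2$. By \eqref{stable}, replacing $v^\sharp$ by $\pi'(g_s)v^\sharp$ costs at most $3\Omega(X;F',\nu')+\Omega(Y;F',\nu')$. By \eqref{small}, \eqref{ea} and \eqref{ec}, we have $\pi'(g_s)v^\sharp=\mathcal N(\pi(g_s)\widehat v)+O(\epsilon)$. It therefore suffices to prove
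\begin{equation}\label{goal}
\int\frac{\mathbb E_s|\langle\pi(g_s)\widehat v(\ell),\widehat u(\ell)\rangle|^2}{\|\widehat v(\ell)\|\,\|\widehat u(\ell)\|}\,d\ell\ll\epsilon ,
\end{equation}
where $\mathbb E_s$ denotes the mean over $[0,S]^2$.

By \eqref{eb} for $v_0$, the restriction of $\widehat v$ to $|\ell(Z)|\le\epsilon F/\nu$ has norm $O(\epsilon)$. So this region is acceptable. Elsewhere $|\ell(Z)|S^2\ge\epsilon^{-2}$. Fix such an $\ell$ and write $p=\widehat v(\ell)$. The numerator in \eqref{goal} is at most $\|\widehat u(\ell)\|^2$ times the norm of the operator with kernel $\langle g_sp,g_{s'}p\rangle$ on $L^2([0,S]^2,S^{-2}ds)$. We have
\[
g_{s'}^{-1}g_s=g_{s-s'}e^{bZ}e^W,\qquad b=s_2'(s_1-s_1'),\quad|W|\ll\Lambda^2S^3 .
\]
Put $\varphi(s)=\langle g_sp,p\rangle$ on $[-S,S]^2$, and $\varphi=0$ elsewhere. The kernel is then $e^{ib\ell(Z)}\varphi(s-s')$ plus an error of Hilbert--Schmidt norm at most $\|p\|\Delta(\ell)$, where
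\[
\Delta(\ell)^2=\mathbb E_s\mathbb E_{s'}\|e^{bZ}e^Wp-e^{ib\ell(Z)}p\|^2 .
\]
By \eqref{eb} and \eqref{ec}, $\|\Delta\|_2\ll\Lambda^2FS^3+\Lambda S^2/r\ll\epsilon$.

The main kernel is a twisted convolution. On $L^2(\R^2)$, a Fourier transform in the first variable decomposes it into operators on $L^2(\R)$, each of Hilbert--Schmidt norm $(2\pi/|\ell(Z)|)^{1/2}\|\varphi\|_2$. In our normalization its norm is therefore $O(\|p\|^2(|\ell(Z)|S^2)^{-1/2})=O(\epsilon\|p\|^2)$. Integration over $\ell$ proves \eqref{goal}.
\end{proof}

\begin{prop}\label{lie}
Let $\delta_0=10^{-5}$ and $F\ge1/\theta$. Define the integer $d$ by $\theta^{-1/8}<F^{2^{-d}}\le\theta^{-1/4}$, and assume that $\Lambda^{d+4}\le\theta^{-\delta_0}$. Let $Z$ be an iterated bracket of $\sA$ and $\sB$ in which every letter lies inside at least $d$ and at most $d+4$ brackets, and every sub-bracket has norm at most $1$. Then
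\[
\Omega(Z;F,\theta^{-\delta_0})\ll\theta^{\delta_0/2^{d+4}},
\]
with an absolute implied constant.
\end{prop}

\begin{proof}
Put $\epsilon_i=\theta^{\delta_02^{i-d-4}}$ and $(F_0,\nu_0)=(F,\theta^{-\delta_0})$. For $1\le i\le d+4$, obtain $(F_i,\nu_i)$ from $(F_{i-1},\nu_{i-1})$ as in Lemma \ref{step}, with $\epsilon=\epsilon_i$. Then
\[
\nu_i\le\theta^{-15\delta_0},\qquad\theta^{-1/128}\le F^{2^{-i}}\le F_i\le\theta^{-30\delta_0}F^{2^{-i}},
\]
so the lemma applies at every stage. We claim that $\Omega(Z';F_i,\nu_i)\le C\epsilon_i$ for each letter or sub-bracket $Z'$ at depth $i$. For letters this follows from \eqref{base}, as $i\ge d$. For brackets it follows from Lemma \ref{step} by downward induction, since $\epsilon_{i-1}^2=\epsilon_i$.
\end{proof}

\section{Correlations of Exponential Sums}\label{s:corr}

\subsection{The Phase}
Let $T/3\le T_0\le3T$ and $T^{1/200}\le U\le T^{1.1}$, and put $\rho=\min\{1,U/T\}$. For $x>0$ define $w\in(0,1)$, $\mathsf t$ and $\Psi$ by
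\begin{equation}\label{phase}
2\pi x=\frac{T_0w^3}{1-w^2},\qquad\mathsf t(x)=\frac{2\pi x}{w^2},\qquad\Psi(x)=\mathsf t(x)+2T_0\operatorname{artanh}w .
\end{equation}
Then $x\Psi'=\mathsf t$. For $x\asymp U\rho^2$ we have $\mathsf t\asymp U$, $(x\partial_x)^j\mathsf t\ll U$, and
\begin{equation}\label{der}
\frac{x\mathsf t'}{\mathsf t}=\frac{1+w^2}{3-w^2}\asymp1,\qquad\frac{xw'}w=\frac{1-w^2}{3-w^2}\asymp\frac1{1+U/T}.
\end{equation}
Let $1\le N\ll U$. Here and in \S\ref{s:bound} we write $M=U/N$. For $\xi\asymp1$ consider
\begin{equation}\label{Phi}
\Phi(\xi)=\sum_{n\asymp N}\beta_ne^{iU\phi(n\xi/N)},\qquad\phi(y)=\frac1U\Psi\Big(\frac{U\rho^2y}{2\pi}\Big),
\end{equation}
where the coefficients satisfy
\begin{equation}\label{beta}
\sum_{n\in I}|\beta_n|^2\ll|I|/N+U^{-1/1000}\quad\text{for every interval }I.
\end{equation}
Against a bump function of width $\Delta\ll1$, the terms with indices $n$ and $n'$ have inner product $O(\Delta(1+\Delta M|n-n'|)^{-2})$, by two partial integrations. So for intervals $I$ in the range $\xi\asymp1$,
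\begin{equation}\label{ls}
\int_I|\Phi(\xi)|^2d\xi\ll|I|+1/M .
\end{equation}

\begin{prop}\label{corr}
Let $Q\ge2+U/T$. Let $\gamma\in\SL_2(\R)$ have entries of modulus at most $Q$, and a column in which both entries have modulus at least $1/Q$. Let $\varphi$ be supported in an interval $I_0$ on which $\xi$, $\gamma\xi$ and $\gamma'(\xi)$ are positive and $\asymp1$, and let $\|\varphi\|_{C^3}\le Q$. Then
\[
\int\varphi(\xi)\Phi(\xi)\overline{\Phi(\gamma\xi)}\,d\xi\ll Q^CE(\log M).
\]
\end{prop}

\subsection{The Poisson Brackets}
Put $\kappa=U/T_0$ and
\[
\sH_1(\xi,\zeta)=\frac\zeta{\rho^2}\bigg(\frac{2\kappa\xi\zeta}{1+\sqrt{1+4\kappa^2\xi^2\zeta^2}}\bigg)^2,\qquad\sH_2(\xi,\zeta)=\sH_1\big(\gamma\xi,\zeta/\gamma'(\xi)\big).
\]
Write $S_1(\xi,y)=\phi(y\xi)$ and $S_2(\xi,y)=\phi(y\cdot\gamma\xi)$. Solving $\mathsf t=T_0w/(1-w^2)$ for $w$ shows that
\begin{equation}\label{eik}
\sH_i\big(\xi,\partial_\xi S_i(\xi,y)\big)=y\qquad(i=1,2).
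\end{equation}
For two letters $\sA,\sB$, put $\mathsf C=[\sA,[\sA,\sB]]$ and
\begin{gather*}
Z_{0,1}=[\sA,[\sA,\mathsf C]],\qquad Z_{0,2}=[\sB,[\sA,\mathsf C]],\qquad Z_{0,3}=[\sB,[\sB,\mathsf C]],\\
Z_{d+1,i}=[Z_{d,i+1},Z_{d,i+2}]\qquad(i\bmod3).
\end{gather*}
The word $Z_{d,1}$ has $D=5\cdot2^d$ letters, at depths between $d+1$ and $d+4$. Let $\sH^{(d)}$ be its value at $\sA=\sH_1$, $\sB=\sH_2$ for the Poisson bracket $\{P,P'\}=P_\zeta P'_\xi-P_\xi P'_\zeta$.

\begin{lem}\label{sublevel}
Let $0<\epsilon<1$. For all $\xi\in I_0$ outside a set of measure $O(\epsilon)$, the $\zeta\asymp1$ with $|\sH^{(d)}(\xi,\zeta)|\le(\epsilon/Q)^{CD}$ lie in $O(D)$ intervals of total length $O(\epsilon)$.
\end{lem}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\right)$. Apart from the factor $(\kappa/\rho)^2\gg1$, the leading terms of $\sH_1$ and $\sH_2$ at $\zeta=0$ are $\xi^2\zeta^3$ and $(a\xi+b)^2(a'\xi+b')^4\zeta^3$. Hence $\sH^{(d)}=\zeta^{2D+1}G_\xi(\zeta)$, where $G_\xi(0)$ is a polynomial in $\xi$ of degree $O(D)$.

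If $|b|,|b'|\ge1/Q$, we follow the lowest power of $\xi$ through the brackets. Otherwise $|a|,|a'|\ge1/Q$, and we follow the highest power. Thus we evaluate the words at $\sA=\xi^2\zeta^3$ and at $\sB=\zeta^3$ or $\xi^6\zeta^3$, using
\[
\{\xi^i\zeta^k,\xi^{i'}\zeta^{k'}\}=(i'k-ik')\,\xi^{i+i'-1}\zeta^{k+k'-1}.
\]
The three words $Z_{0,i}$ give nonzero integer multiples of $\xi^j\zeta^{11}$, with $j=4,2,0$ in the first case and $j=10,14,18$ in the second. Three monomials with equal positive exponents of $\zeta$ and distinct exponents of $\xi$ have nonzero brackets, and these brackets again have that property. So $G_\xi(0)$ has a coefficient of modulus at least $Q^{-CD}$, and its maximum on $[0,1]$ is at least $Q^{-CD}$. By Lemma \ref{remez}, $|G_\xi(0)|\ge(\epsilon/Q)^{CD}$ outside a set of measure $O(\epsilon)$.

Fix such a $\xi$. The function $G_\xi$ is holomorphic for $\Re\zeta>0$ and for $|\zeta|<\delta/Q$. The word involves $2D-2$ differentiations in all, so $G_\xi$ is a rational function of degree $O(D)$ in $\zeta$ and two square roots of quadratics. By B\'ezout's theorem it is constant or takes each value $O(D)$ times. The same holds for $\sH^{(d)}(\xi,\cdot)$, which bounds the number of intervals.

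Apply Lemma \ref{remez} to $I=[0,2z]$ and $I'=[z,2z]$ with $z=\delta/4Q$. Then apply it to $O(\log Q)$ successive pairs $I=[z,4z]$, $I'=[2z,4z]$, doubling $z$ each time. Each step loses a factor $C^D$, so $\sup_{[z,4z]}|G_\xi|\ge Q^{-CD}|G_\xi(0)|$ for $z\asymp1$. One more application, with $I'$ the sublevel set, finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{corr}}
By \eqref{ls} we may assume that $2\le Q\le\exp(\delta_1\log^2M/\log T)$, where the constant $\delta_1$ is as small as we wish. In particular $\log M\gg K$. With large constants $C_1$ and $C_2$, chosen in this order, put
\[
\theta=2\pi Q^{C_1}/M,\qquad\Lambda=(Q\log T)^{C_2},\qquad F=\Lambda^3U,\qquad\nu=\theta^{-\delta_0},
\]
and let $d$ be as in Proposition \ref{lie}. Then $2^d\asymp\log T/\log M$. For any fixed $C$ we have $\Lambda^{C(d+4)}\le\nu$, provided that $\delta_1$ is small enough.

\emph{Step 1: trigonometric polynomials.} Enlarge $I_0$ by $Q^{-C}$ at each end, and take a rectangle over it, with $\zeta\asymp1$, that contains all the points $(\xi,\partial_\xi S_i(\xi,n/N))$. The $\sH_i$ are holomorphic and $O(Q^C)$ within distance $Q^{-C}$ of this rectangle. Multiply $Q^{-C_1}\sH_i$ by a cutoff of Gevrey class $2$ which equals $1$ on the rectangle, and expand the product in the characters $e_k=e^{i(k_1\xi+k_2\zeta)}$ of a fixed large torus. Define
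\[
\Big\|\sum P_ke_k\Big\|_s=\sum|P_k|e^{s\sqrt{|k|}} .
\]
For a suitable $s_0=Q^{-C}$, both expansions have $\|\cdot\|_{2s_0}\le Q^{C-C_1}$. Truncate them at $|k|\le\Lambda_0=(Q\log T)^C$, with an error at most $U^{-2}$ in $\|\cdot\|_{s_0}$. Call the resulting real polynomials $\sA$ and $\sB$.

The Weyl quantization on $L^2(\R)$ is $\Op(e_k)v(\xi)=e^{ik_1(\xi+k_2/2U)}v(\xi+k_2/U)$. Put $\RR(P)=iU\Op(P)$, which is skew-adjoint for real $P$. Then $[\RR(P),\RR(P')]=\RR([P,P'])$, where
\[
[e_k,e_{k'}]=2U\sin\Big(\frac{k_1k_2'-k_2k_1'}{2U}\Big)e_{k+k'} .
\]
Both this bracket and the Poisson bracket satisfy
\[
\|[P,P']\|_{s-s'}\ll s'^{-4}\|P\|_s\|P'\|_s ,
\]
and their difference satisfies the same bound with $U^{-2}s'^{-12}$ in place of $s'^{-4}$. Take $s'=2^{-j-1}s_0$ for a sub-bracket of height $j$ in $Z_{d,1}$; its two entries have height at least $j-4$. If $C_1$ is large, induction bounds this sub-bracket by $\delta s_0^416^{-j}\le1$. The same induction, applied to differences, shows that the value $Z$ of $Z_{d,1}$ at $\sA,\sB$ satisfies
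\begin{equation}\label{symbol}
Z=Q^{-C_1D}\sH^{(d)}+O(1/U)\quad\text{on the rectangle.}
\end{equation}

\emph{Step 2: almost invariance.} The integral in the proposition is $Q^C\langle v_1,v_2\rangle$, where
\[
v_i=\sum_n\beta_n\varphi_ie^{iUS_i(\cdot,n/N)},\qquad\|v_i\|\le1,\quad\|\varphi_i\|_{C^3}\le1 .
\]
Here $\varphi_1$ is a multiple of $\varphi$, and $\varphi_2$ is constant on $I_0$. For amplitudes $b_n$ supported in the enlarged interval, two partial integrations give
\begin{equation}\label{orth}
\Big\|\sum\beta_nb_ne^{iUS_i(\cdot,n/N)}\Big\|^2\le\sum|\beta_n|^2\|b_n\|_2^2+O\Big(\frac{Q^C}{M^2}\max_n\|b_n\|_{C^2}^2\Big).
\end{equation}
If $P$ has degree at most $\Lambda$ and $\|P\|_0\le1$, then Taylor's formula gives
\begin{equation}\label{wkb}
\Op(P)(be^{iUS_i})=\big(P(\xi,\partial_\xi S_i)b+U^{-1}b^\flat\big)e^{iUS_i},\qquad\|b^\flat\|_{C^2}\le\Lambda^C\|b\|_{C^3}.
\end{equation}
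By \eqref{eik}, the $n$-th term of $v_1$ is thus an approximate eigenfunction of $\RR(\sA)$, with eigenvalue $iUQ^{-C_1}n/N=2\pi in/\theta$. The same holds for $v_2$ and $\sB$. Duhamel's formula and \eqref{orth} now show that
\begin{equation}\label{inv}
\|e^{\theta\RR(\sA)}v_1-v_1\|,\ \|e^{\theta\RR(\sB)}v_2-v_2\|\le\theta\Lambda^C .
\end{equation}

\emph{Step 3: a nilpotent group.} Define $m$ by $\nu^m\le U<\nu^{m+1}$. Since $\nu^D\le F^{40\delta_0}\le U^{1/100}$, we have $D\le m$. Let $\fn=\bigoplus_{j=1}^m\fn_j$, where $\fn_j$ is a copy of the space of real trigonometric polynomials of degree at most $j\Lambda_0$. The bracket $\fn_j\times\fn_{j'}\to\fn_{j+j'}$ is the one above if $j+j'\le m$, and is zero otherwise. We place $\sA$ and $\sB$ in $\fn_1$. For $X=(X_j)$ put
\[
|X|=\sum\|X_j\|_0,\qquad|X|_*=\Lambda\sum\nu^j\|X_j\|_0,\qquad\RR(X)=\sum\RR(X_j).
\]
If $C_2$ is large, the assumptions of \S\ref{s:lie} hold, $|[X,Y]|_*\le|X|_*|Y|_*$, and
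\begin{equation}\label{hom}
\|[\RR(X),\RR(Y)]-\RR([X,Y])\|\le U\nu^{-m-1}|X|_*|Y|_*\le|X|_*|Y|_* .
\end{equation}

We pass to a genuine representation by averaging over a F\o lner set. Let $\chi$ be the tent of $|\cdot|_*$. Embed $L^2(\R)$ isometrically in $L^2(\exp\fn;L^2(\R))$ by $\widetilde v(e^X)=\chi(X)e^{\RR(X)}v$, and let $\pi$ be the action by right translation. We claim that
\begin{equation}\label{transfer}
\big\|\pi(e^Y)\widetilde v-(e^{\RR(Y)}v)^\sim\big\|\ll\Lambda|Y|_*\|v\| .
\end{equation}
Along a right translation $e^Xe^{sY}$, the velocity $\dot X$ satisfies $\int_0^1e^{-t\ad X}\dot X\,dt=Y$. So $|\dot X|_*\ll|Y|_*$ when $|X|_*\le1$. By \eqref{hom} and Duhamel's formula,
\[
e^{-\RR(X)}\frac d{ds}e^{\RR(X)}=\int_0^1e^{-t\ad\RR(X)}\RR(\dot X)\,dt=\RR(Y)+O(|Y|_*).
\]
The derivative of $\chi$ has $L^2$-norm $O(\Lambda|Y|_*)$. This proves the infinitesimal form of \eqref{transfer}, and the claim follows by integration.

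By \eqref{inv} and \eqref{transfer}, the pair $(\widetilde v_1,\widetilde v_2)$ has type $(F,\nu)$. Apply Proposition \ref{lie}, and then \eqref{transfer} with $Y=sZ$. We obtain
\begin{equation}\label{flow}
\langle v_1,v_2\rangle=\langle e^{s\RR(Z)}v_1,v_2\rangle+O(E(\log M))\qquad(0\le s\le\nu/F).
\end{equation}

\emph{Step 4: averaging the flow.} Put $\epsilon=\nu^{-1/2}$ and $z_n(\xi)=Z(\xi,\partial_\xi S_1(\xi,n/N))$. Form $v'$ and $v''$ by multiplying the $n$-th term of $v_1$ by $z_n/(z_n^2+\epsilon^2)$ and by $\epsilon^2/(z_n^2+\epsilon^2)$, respectively. By \eqref{orth} and \eqref{wkb},
\[
v_1=\Op(Z)v'+v''+O(U^{-1/2}),\qquad\|v'\|\ll1/\epsilon .
\]
The mean of $e^{s\RR(Z)}\Op(Z)v'$ over $0\le s\le\nu/F$ has norm at most $2F\|v'\|/U\nu\ll\Lambda^3\epsilon$. Finally, \eqref{orth}, \eqref{symbol}, Lemma \ref{sublevel} and \eqref{beta} give
\[
\|v''\|^2\ll\epsilon+\int_{I_0}\sum_{|z_n(\xi)|\le\sqrt\epsilon}|\beta_n|^2\,d\xi\ll Q^C\epsilon^{\delta/D}+DU^{-1/1000}\ll Q^CE(\log M).
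\]
Here we used that $y\mapsto\partial_\xi S_1(\xi,y)$ is bi-Lipschitz, by \eqref{der}. Averaging \eqref{flow} over $s$ completes the proof. \qed

\section{Setup}

A real function $V$ is \emph{admissible} if it is supported in $[-3\log T,3\log T]$ and $V^{(j)}\ll K^{-j}$. Put
\[
\SLL_V(f)=\sum_n\frac{\lambda_f(n)}{\sqrt n}V\Big(\log\frac nT\Big).
\]
Fix an admissible $V_\infty$ equal to $1$ on $[-2\log T,2\log T]$. For $t_f\asymp T$ the sum $\SLL_{V_\infty}$ is much longer than the conductor, so Mellin inversion and the functional equation give
\begin{equation}\label{longsum}
\SLL_{V_\infty}(f)=L(f)+O(T^{-A}).
\end{equation}
Since $L(f)=\epsilon_fL(f)$, Lemma \ref{kuz} applies to products $L\SLL_{V_1}\SLL_{V_2}$.

We use two kinds of test functions. We call $h$ \emph{slowly varying} if it is supported in $[T/10,10T]$ and $h^{(j)}\ll T^{-0.99j}$. With $T_0,U,\rho$ as in \S\ref{s:corr}, we call $h$, and also $\bar h$, a \emph{wave packet} if
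\[
\widehat h(r)=\rho^{-1}\varphi(r)e^{2iT_0r},\qquad\varphi^{(j)}\ll\rho^{-j},
\]
where $\varphi$ is supported in the range $r>0$, $T\sinh2r\asymp U$. The theorems will be deduced from the following two statements.

\begin{prop}\label{high}
Let $V_1,V_2$ be admissible, let $J\ge0$, and suppose that $V_1(y)=0$ for $|y|<J$. For every wave packet $h$,
\[
\int h(t_f)L\SLL_{V_1}\SLL_{V_2}\,d\mu\ll T\log^2T\,(1+U/T)^2E(J+|\log\rho|).
\]
\end{prop}

\begin{prop}\label{low}
{\rm(i)} If $h$ is slowly varying, then
\[
\int h(t_f)L^3\,d\mu=\int h(t)\,tP_3^\natural(\log t)\,dt+O(T^{1/2}).
\]
{\rm(ii)} Let $V$ be admissible and supported in $[-J,J]$, where $1\le J\le\frac1{10}\log T$, and suppose that $\int V=0$. For every interval $I\subset[T/5,5T]$ of length $T^{0.99}$,
\[
\int_{t_f\in I}L\SLL_V^2\,d\mu\ll TJ^3|I| .
\]
\end{prop}

\section{Applying the Kuznetsov and Poisson Formulae}

To positive integers $m_1,m_2,m_3,c$ we attach the coordinates
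\[
x=\frac{m_1m_2m_3}c,\qquad\eta_i=\log\frac{m_jm_k}{U\rho}\quad(\{i,j,k\}=\{1,2,3\}),
\]
and we write $\partial_i=\partial/\partial\eta_i$. A \emph{weight} is a function $W(\eta;x)$, supported in $|\eta|\ll\log T$ and $x\asymp U\rho^2$, with bounded derivatives in $\eta$ and $\log x$. Put
\[
S(W)=\sum_{m_1,m_2,m_3,c\ge1}\frac{W(\eta;x)}{\sqrt{m_1m_2m_3c}}\,e^{i\Psi(x)} .
\]

\begin{lem}\label{dual}
Up to complex conjugation and a negligible error, the integral in Proposition \ref{high} equals $\sqrt{T/\rho}\,S(W)$. Here the weight $W$ is supported in $J-C\le|\eta|\le6\log T$ and satisfies $\partial^\alpha(x\partial_x)^jW\ll K^{-|\alpha|}$.
\end{lem}

\begin{proof}
In Lemma \ref{kuz} we have $g(r)=T\rho^{-1}\varphi_1(r)e^{2iT_0r}$, with $\varphi_1$ of the same kind as $\varphi$. By partial integration in $r$, we may replace $2\cos(z\sinh r)$ by $e^{-iz\sinh r}$ and restrict $z$ smoothly to $z\cosh r\asymp T$. Then $z\sinh r\asymp T\rho\ge T^{1/200}$. Poisson summation in $n_1,n_2,n_3$ gives
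\[
\sum_c\frac1{c^2}\sum_{m\in\Z^3}e\Big(\frac{m_1m_2m_3}c\Big)\int\prod_{i=1}^3\frac{V_i(\log(y_i/T))}{\sqrt{y_i}}\,e\Big(\frac{m\cdot y}c\Big)\psi\Big(\frac{4\pi\sqrt{y_1y_2y_3}}c\Big)dy ,
\]
where $V_3=V_\infty$.

Fix $r$. On a dyadic box the $y$-integral is negligible unless $m_i>0$ and $m_iy_i/c\asymp T\rho$ for all $i$. In that case put $y_i=e^{s_i}m_jm_k/\sinh^2r$. The phase becomes
\[
\frac{2\pi x}{\sinh^2r}\big(e^{s_1}+e^{s_2}+e^{s_3}-2e^{(s_1+s_2+s_3)/2}\big).
\]
Its only critical point is $s=0$, and this is nondegenerate. By stationary phase, the term indexed by $(m,c)$ is
\[
\frac{T/\rho}{\sqrt{m_1m_2m_3c}}\int W_1(r)\exp\big(2iT_0r+2\pi ix\coth^2r\big)\,dr .
\]
Here $W_1$ is a finite sum of products of derivatives of the $V_i$, taken at the points $\eta_i+\log(U\rho/T\sinh^2r)$. The coefficients depend only on $(x,r)$, are supported in $x\asymp U\rho^2$, and have bounded derivatives in $\log x$ and $r/\rho$. The shift $\log(U\rho/T\sinh^2r)$ is bounded, and so are its derivatives in $r/\rho$.

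The new phase has second derivative $\asymp T/\rho$ and $j$-th derivative $O(T\rho^{1-j})$. Its critical point is $\tanh r=w$, with $w$ as in \eqref{phase}, and its critical value is $\Psi(x)$. A second application of stationary phase contributes the factor $\sqrt{\rho/T}$ and proves the lemma.
\end{proof}

\begin{lem}\label{reflect}
Let $W$ be a weight.

{\rm(i)} The smoothly separated part of $S(W)$ in which some variable exceeds $CU$ is negligible. In particular, $S(W)$ is negligible if $W$ vanishes for $|\eta|\le5\log T$.

{\rm(ii)} Up to a negligible error, $S(W)=S(W^*)$, where $W^*$ is a finite sum of terms
\[
a(x)\,\big(\partial^\alpha(x\partial_x)^jW\big)\big(s(x)-\eta_1,\,s(x)-\eta_2,\,\eta_3;\,x\big).
\]
The functions $a$ and $s$ are bounded, with bounded derivatives in $\log x$. The sizes of $(m_3,c)$ are changed into $(U/c,U/m_3)$. The same holds after any permutation of the indices.
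\end{lem}

\begin{proof}
For (i), apply Poisson summation in the large variable. Since $x\Psi'\asymp U$, no frequency is stationary. What remains has $|\eta_i|\le1.1\log T+C$.

For (ii), apply Poisson summation in $(m_3,c)$, with the character $e(cm'-m_3c')$. On a dyadic box, only $m'\asymp U/c$ and $c'\asymp U/m_3$ matter. Put $x=m_1m_2m'/c'$ and substitute
\[
\frac{m_3}c=\frac{m'}{c'}(1+s_1),\qquad c=\frac{\mathsf t(x)}{2\pi m'}(1+s_2).
\]
The phase becomes $\Psi(x(1+s_1))-\mathsf t(x)s_1(1+s_2)$. Its only critical point is $s=0$, where it has value $\Psi(x)$ and Hessian determinant $-\mathsf t(x)^2$. Stationary phase gives $(m'c')^{-1/2}e^{i\Psi(x)}$ times a combination of derivatives of $W$, with coefficients depending only on $x$. Now interchange $m_1$ and $m_2$. This gives the stated form, with $s(x)=\log(x\mathsf t(x)/2\pi U^2\rho^2)$.
\end{proof}

We refer to the operation in (ii) as a \emph{reflection}.

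\section{Treating the Main Term}

Here we prove Proposition \ref{low}. Let $h$ be slowly varying. Up to a negligible error, we may cut $\widehat h$ off smoothly at $|r|\le T^{-0.98}$ and apply Lemma \ref{kuz}. Then $\psi(z)$ is negligible unless $z\asymp T$. In that range $z^j\psi^{(j)}(z)\ll T^{2+0.02j}$, and $\sinh r=r+O(|r|^3)$ gives
\begin{equation}\label{psi}
\psi(z)=\frac z\pi h\Big(\frac z2\Big)+O(T^{-0.92}).
\end{equation}

Let $V$ be admissible and let $l\le T^{1.1}$. Take $n_3=l$ and apply Poisson summation in $n_1,n_2$. This gives
\[
\int h\,\lambda_f(l)\SLL_VL\,d\mu=\sum_c\frac1c\sum_{\substack{m_1,m_2\in\Z\\c\mid m_1m_2+l}}\int G_c(y)\,e\Big(\frac{m\cdot y}c\Big)dy+O(T^{-A}),
\]
where
\[
G_c(y)=\frac{V(\log(y_1/T))V_\infty(\log(y_2/T))}{\sqrt{y_1y_2}}\,\psi\Big(\frac{4\pi\sqrt{ly_1y_2}}c\Big).
\]
On a dyadic box the integral is negligible unless $|m_i|y_i/c\le T^{0.03}$ for both $i$. This forces $|m_1m_2|\ll lT^{-1.94}$, and so $m_1m_2=0$. We may therefore replace the divisibility condition by $c\mid l$ and reverse the Poisson summation. The result is $\sum_{c\mid l}c\sum_kG_c(ck_1,ck_2)$. By \eqref{psi},
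\begin{equation}\label{twist}
\int h\,\frac{\lambda_f(l)}{\sqrt l}\SLL_VL\,d\mu=4\sum_{c\mid l}\sum_{k_1,k_2}V\Big(\log\frac{ck_1}T\Big)h\big(2\pi\sqrt{lk_1k_2}\big)+O\Big(\frac{T^{0.1}}l\Big).
\end{equation}

For (ii), let $h$ be a bump function of width $O(|I|)$ which majorizes the indicator function of $I$. Summing \eqref{twist} against $V(\log(l/T))$ gives $4\sum_n\alpha_F^{(2)}(n)h(2\pi\sqrt n)+O(T^{1/2})$, with $F(y)=V(y-\log T)$. Now apply Lemma \ref{div} and partial summation.

For (i), take $V=V_\infty$. The main term of \eqref{twist} is then $4\tau(l)\sum_k\tau(k)h(2\pi\sqrt{kl})$, in which $k\gg T^{0.9}$. By Mellin inversion it equals, up to a negligible error,
\[
\frac{4\tau(l)}{\pi^2l}\int\Big(\log\frac t{2\pi\sqrt l}+\gamma_0\Big)th(t)\,dt ,
\]
where $\zeta(1+v)=v^{-1}+\gamma_0-\gamma_1v+\frac12\gamma_2v^2+\cdots$. For the third factor we use the approximate functional equation \cite[\S2.4]{Qi}. For even $f$ with $t_f\asymp T$ it states that
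\[
L(f)=2\sum_{l\le T^{1.1}}\frac{\lambda_f(l)}{\sqrt l}\,\frac1{2\pi i}\int_{\varepsilon-i\log T}^{\varepsilon+i\log T}\Gamma(v,t_f)e^{v^2}l^{-v}\frac{dv}v+O(T^{-A}),
\]
where $\Gamma(v,t)=\pi^{-v}\prod_\pm\Gamma(\frac14+\frac{v\pm it}2)/\Gamma(\frac14\pm\frac{it}2)$. We absorb the $v$-integral into $h$. Stirling's expansion of $\Gamma(v,t)$ proceeds in even powers of $1/t$, so $\Gamma(v,t)=(t/2\pi)^v(1+O(T^{\varepsilon-2}))$. Put $X=\log(t/2\pi)$, sum over $l$, and move the contour to $\Re v=-2$. Up to $O(T^{1/2})$, we obtain the integral of $8\pi^{-2}th(t)$ against
\begin{multline*}
\operatorname*{Res}_{v=0}\frac{e^{Xv+v^2}}v\Big((X+\gamma_0)\zeta(1+v)^2+\zeta(1+v)\zeta'(1+v)\Big)\\
=\tfrac13X^3+2\gamma_0X^2+(3\gamma_0^2-2\gamma_1)X+\gamma_0^3-3\gamma_0\gamma_1+\tfrac12\gamma_2 .
\end{multline*}
This equals $\frac14\operatorname{Res}_{v=0}\zeta(1+v)^4e^{2Xv}$, in agreement with \eqref{poly}. \qed

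\section{Applying the Correlation Estimate}\label{s:bound}

A \emph{slab} at $\eta^0$ is a weight of the form $W=(\partial_2^2-\partial_3^2)W_0$, where $W_0$ is supported in
\[
|\eta_1-\eta_1^0|\ll1,\qquad|\eta_2-\eta_2^0|,\ |\eta_3-\eta_3^0|\ll K,\qquad x\asymp U\rho^2,
\]
and $\partial^\alpha(x\partial_x)^jW_0\ll K^{2-\alpha_2-\alpha_3}$. On its support $m_2m_3\asymp N=U\rho e^{\eta_1^0}$. Note that reflections take slabs to slabs.

\begin{lem}\label{slab}
Let $W$ be a slab with $U^{1/200}\le N\ll U$, and put $M=U/N$. Then
\[
S(W)\ll\sqrt UK^3(1+U/T)E(\log M).
\]
\end{lem}

\begin{proof}
Put $n=m_2m_3$. Choose the sign so that $\xi_0=(U\rho^2/2\pi N)^{\pm1}\ge1$, and accordingly let $(b,a)=(m_1,c)$ or $(c,m_1)$. We use the coordinates $\log a$, $\log m_2$, $\log n$, $\log(b/a)$. In these coordinates $W_0/K^2$ is a smooth bump on a box with sides $K,K,1,1$, and the first two partial derivatives are $\partial_3+\partial_2$ and $\partial_3-\partial_2$.

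Expand $W_0$ in a Fourier series times a product of cutoffs, and then differentiate. This expresses $S(W)$ as a rapidly convergent combination of terms $K^{3/2}\xi_0^{-1/2}\Sigma(F,u)$, where
\[
\Sigma(F,u)=\sum_{a\ge1}\frac{F(\log a)}a\sum_{b\in\Z}u\Big(\frac ba\Big),\qquad u(\xi)=\varphi(\xi/\xi_0)\,\Phi\big((\xi/\xi_0)^{\pm1}\big),
\]
and $\Phi$ is given by \eqref{Phi} with $\beta_n=(NK^3)^{-1/2}\varphi_1(n/N)\alpha_{F_1}(n)$. Here $\varphi,\varphi_1$ are bump functions, while $F,F_1$ are smooth and satisfy the hypotheses of Lemma \ref{div} with $J=K$. In particular \eqref{beta} holds.

By Poisson summation in $b$,
\[
\Sigma(F,u)=\sum_{m\in\Z}\alpha_F(m)\int u(\xi)e(-m\xi)\,d\xi .
\]
Only $|m|\asymp U/\xi_0$ contributes. Cauchy--Schwarz, Lemma \ref{div} and Parseval's identity give, up to a negligible error,
\begin{equation}\label{cs}
K^{3/2}\xi_0^{-1/2}\Sigma(F,u)\ll\sqrt UK^3\frac{\mathcal I(u)^{1/2}}{\xi_0},\qquad\mathcal I(u)=\sum_{l\in\Z}\int u(\xi)\overline{u(\xi+l)}\,d\xi .
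\end{equation}
From \eqref{ls} we get $\|u\|^2\ll\xi_0$ and $\mathcal I(u)\ll\xi_0^2$.

Let $Q=\exp(\delta_2\log^2M/\log T)$, where $\delta_2$ is so small that each power of $Q$ lost below is outweighed by the saving in Proposition \ref{corr}. If $Q\le C(1+U/T)$, the bound just given suffices. Otherwise it is enough to save a fixed power of $Q$.

\emph{Case 1: $\xi_0\ge Q$.} The terms with $|l|\le\xi_0/Q$ contribute $O(\xi_0^2/Q)$ to $\mathcal I(u)$. For the others, use Proposition \ref{corr} with $\gamma=\left(\begin{smallmatrix}1&l/\xi_0\\0&1\end{smallmatrix}\right)$ or its transpose, according to the sign. Their total is also $O(\xi_0^2/Q)$.

\emph{Case 2: $\xi_0<Q$.} Fix $\vartheta\in C_c^\infty[1,3]$ whose integer translates sum to $1$. For a prime $q\in[Q,2Q]$, write $u=\sum_p\vartheta(q\xi-p)u$. The part with $q\mid p$ is supported on $O(\xi_0)$ intervals of length $2/q$. By \eqref{ls}, it has $\mathcal I\ll\xi_0^2(1/q+\xi_0/M)\ll\xi_0^2/Q$.

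For $q\nmid p$, choose $\gamma_{p,q}\in\SL_2(\Z)$ with bottom row $(q,-p)$ and top left entry $p^*\in[0,q)$. Change variables by $\binom{b'}{a'}=\gamma_{p,q}\binom ba$. Then $a'=aj$, where $j=q\xi-p\in[1,3]$. For $0\le z\le\log3$ we can expand $F(y-z)=\sum_kF_k(y)e^{ikz}$, where each $(1+|k|)^AF_k$ again satisfies the hypotheses of Lemma \ref{div}. Averaging over $q$, we are left with $\sum_k\Sigma(F_k,u_k)$, where
\[
u_k=\mathbb E_q\sum_{p:\,q\nmid p}u_{p,q,k},\qquad u_{p,q,k}(\gamma_{p,q}\xi)=j^{1+ik}\vartheta(j)u(\xi).
\]
We may assume that $|k|\le U^{1/100}$. Since $\gamma_{p,q}'(\xi)=j^{-2}\asymp1$, the function $u_k$ still has frequencies $\asymp U/\xi_0$, and \eqref{cs} applies to it.

Expand $\mathcal I(u_k)$ as a mean over pairs $q,q'$. The function $u_{p,q,k}$ is supported within $1/q$ of $p^*/q$. For fixed $q$, these supports therefore overlap $O(\xi_0)$ times modulo $1$. So the pairs with $q=q'$ contribute $O(\xi_0^2Q^{-1}\log Q)$. The other pairs give $O(Q^C)$ integrals of $u(\xi)\overline{u(\gamma\xi)}$ against smooth amplitudes, with
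\[
\gamma=\gamma_{p',q'}^{-1}\begin{pmatrix}1&l\\0&1\end{pmatrix}\gamma_{p,q}\in\SL_2(\Z).
\]
This matrix is not $\pm1$, because $q\ne q'$. It is not antidiagonal, because $\xi,\gamma\xi>0$ on the support. Hence it has a column without zeros. Its entries are $O(Q^C)$, and $\gamma'\asymp1$ on the support. After the substitution $\xi\mapsto(\xi/\xi_0)^{\pm1}$, Proposition \ref{corr} applies with $(Q(1+|k|))^C$ in place of $Q$. We conclude that $\mathcal I(u_k)\ll(1+|k|)^C\xi_0^2Q^{-1/2}$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $W$ be as in Lemma \ref{dual}. Since $K^4=\log^2T$ and $\sqrt{TU/\rho}\le T(1+U/T)$, it suffices to prove
\begin{equation}\label{want}
S(W)\ll\sqrt UK^4(1+U/T)E(J+|\log\rho|).
\end{equation}

Let $\mathcal D=\prod_{i<j}(\partial_i^2-\partial_j^2)$. We invert each of its six linear factors by integrating in the corresponding direction, starting from the orthogonal plane through the origin. Along the path of integration $|\eta|$ increases. Thus $W=\mathcal DW'$, where $W'=0$ for $|\eta|<J-C$ and
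\[
\partial^\alpha(x\partial_x)^jW'\ll(K+|\eta|)^6K^{-|\alpha|}.
\]
Apply to $W'$ a smooth partition of unity $(\chi_{\eta^0})$ into cubes of side $\asymp K$. By Lemma \ref{reflect}(i), $S(W)$ differs negligibly from the sum of the $S(\mathcal D(\chi_{\eta^0}W'))$ over the centres with $|\eta^0|\le10\log T$. Put $R=K+|\eta^0|+|\log\rho|$. We claim that
\begin{equation}\label{cube}
S\big(\mathcal D(\chi_{\eta^0}W')\big)\ll(R/K)^6\sqrt UK^4(1+U/T)E(R).
\end{equation}
Summation over $|\eta^0|\ge J-CK$ then gives \eqref{want}.

After any permutation of the indices, the weight in \eqref{cube} is $(R/K)^6$ times a sum of $O(K)$ slabs. By permutations and reflections we can make $N$ equal, up to a factor $e^{O(K)}$, to any one of the six numbers $U\rho e^{\pm\eta_i^0}$. As $R\ll\log T$, a saving of any fixed power of $T$ is enough for \eqref{cube}. There are three cases.

If one of the six numbers lies in $[U^{0.01},U^{0.99}]$, then Lemma \ref{slab} gives such a saving.

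If all six exceed $U^{0.99}$, arrange that $|\eta_1^0|$ is the largest coordinate, and reflect each slab that is centred at a positive value of $\eta_1$. Then $N\ll U$ and $\log M\ge R/2-CK$, so Lemma \ref{slab} gives \eqref{cube}.

In the remaining case we may assume that $m_2m_3\le U^{0.011}$. Each of $m_1m_2=U\rho e^{\eta_3}$ and $Um_2/c\asymp U\rho e^{-\eta_2}$ is at most $U^{0.011}$ or at least $U^{0.989}$. So each of $m_1$ and $c$ is either at most $U^{0.03}$, or between $U^{0.97}$ and $CU$. If both are large, a reflection makes both small. If one of them is large, van der Corput's second derivative test and \eqref{der} bound the sum of $e^{i\Psi(x)}$ over any dyadic piece of its range by $O(\sqrt{U(1+U/T)})$. Summing trivially over the small variables, we get $O(U^{0.1}(1+U/T))$ in all these cases. This proves \eqref{cube}.
\end{proof}

\section{Conclusion}

\subsection{Decomposition of the Central Value}
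Fix a real $\chi\in C_c^\infty[-3,3]$ with $\chi=1$ on $[-1,1]$ and $\int\chi=0$. Put $J_j=2^jK$, and let $j_0$ be maximal with $J_{j_0}\le\frac1{30}\log T$, so that $2^{j_0}\asymp K$. Set
\[
B_{-1}=0,\qquad B_j=\SLL_{\chi(\cdot/J_j)}\quad(0\le j\le j_0),\qquad B_{j_0+1}=\SLL_{V_\infty},
\]
and put $D_j=B_j-B_{j-1}$. By \eqref{longsum}, $L=\sum_{j=0}^{j_0+1}D_j$ up to a negligible error.

Let $R_j=1+\delta_34^j$, with a small constant $\delta_3>0$. For $j\ge1$ the weight of $D_j$ vanishes on $[-J_{j-1},J_{j-1}]$. If $h$ is a wave packet with $\widehat h$ supported in $|r|\le2R_j$, then $(1+U/T)^2\ll e^{8R_j}$. So for $\delta_3$ small enough, Proposition \ref{high} gives
\begin{equation}\label{packet}
\int h\,LD_iD_j\,d\mu\ll T\log^2T\,e^{-\delta4^j}E(\log\rho)\qquad(i\le j).
\end{equation}

We claim that, for $T/3\le T_0\le3T$,
\begin{equation}\label{mass}
\int_{|t_f-T_0|\le1/R_j}LD_j^2\,d\mu\ll a_j^2\,T\log^2T,\qquad a_j^2=2^{j-j_0}+e^{-\delta4^j}.
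\end{equation}
The integrand is non-negative. We may therefore replace the cutoff by $k(R_j(t-T_0))$, where $k\ge\mathbf 1_{[-1,1]}$ and $\widehat k\in C_c^\infty[-1,1]$. Split its Fourier transform smoothly into a part with $|r|\ll T^{-0.99}$ and parts on which $\sinh2|r|$ lies in a dyadic range. The latter give wave packets with coefficients $O(\rho/R_j)$. These coefficients have a bounded sum, so \eqref{packet} applies. The former gives a function which is
\[
\ll R_j^{-1}T^{-0.99}\big(1+T^{-0.99}|t-T_0|\big)^{-A}.
\]
By Proposition \ref{low}(ii), it contributes $O(TJ_j^3/R_j)=O(2^{j-j_0}T\log^2T)$. For $j=j_0+1$ we also use $D_j^2\le2B_{j_0+1}^2+2B_{j_0}^2$ and Proposition \ref{low}(i). This proves \eqref{mass}. Note that $\sum_ja_j\ll1$.

\subsection{Proof of Theorem \ref{main}}
Let $I=[T-H,T+H]$. Fix an even $\omega\in C_c^\infty[-2,2]$ equal to $1$ on $[-1,1]$, and define $h_j$ and $h_\flat$ by
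\[
\widehat h_j(r)=\widehat{\mathbf 1}_I(r)\,\omega(r/R_j),\qquad\widehat h_\flat(r)=\widehat{\mathbf 1}_I(r)\,\omega(T^{0.99}r).
\]
Up to a negligible error,
\begin{multline}\label{split}
\SM_3(T,H)=\int h_\flat L^3d\mu+\sum_{i,j}\int(\mathbf 1_I-h_{\max(i,j)})LD_iD_j\,d\mu\\
+\sum_{i,j}\int(h_{\max(i,j)}-h_\flat)LD_iD_j\,d\mu .
\end{multline}

Apart from negligible tails, $h_\flat$ is slowly varying. It is the convolution of $\mathbf 1_I$ with a kernel of width $T^{0.99}$ and mass $1$ whose higher moments vanish. By Proposition \ref{low}(i), the first term of \eqref{split} is therefore $\int_ItP_3^\natural(\log t)\,dt+O(T^{1/2})$.

For the second term, let $i\le j$. We have $\mathbf 1_I(t)-h_j(t)\ll\sum_\pm(1+R_j|t-T\pm H|)^{-A}$. Cover the line by intervals of length $1/R_j\le1/R_i$, and on each of them apply Cauchy--Schwarz for the positive measure $L\,d\mu$. By \eqref{mass}, the second term is
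\[
\ll\sum_{i,j}a_ia_j\,T\log^2T\ll T\log^2T .
\]

For the third term, split $h_j-h_\flat$ into wave packets, using $\widehat{\mathbf 1}_I(r)=e^{2iTr}\sin(2Hr)/r$. The range $|r|\ge1$ gives $O(R_j)$ packets centred at $T\pm H$, with bounded coefficients. A dyadic range $|r|\asymp\rho<1$ gives packets with coefficients $O(\min\{1,H\rho\})$. They are centred at $T$ if $H\rho\le1$, and at $T\pm H$ otherwise. By \eqref{packet}, the third term is
\[
\ll T\log^2T\sum_j(j+1)e^{-\delta4^j}\Big(R_j+\sum_{l\ge0}\min\{1,2^{-l}H\}\,e^{-\delta l^2/\log T}\Big).
\]
The sum over $l$ is $O(\min\{\log(2+H),\sqrt{\log T}\})$. This proves Theorem \ref{main}.

\subsection{Proofs of the Remaining Statements}
Corollary \ref{short} is immediate from Theorem \ref{main}. Corollary \ref{long} follows by adding the formulae for the intervals $[2^{-l-1}T,2^{-l}T]$; the case $H=0$ takes care of their common endpoints.

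For Theorem \ref{smooth}, the relevant transform is $\sqrt\pi Me^{2iTr-M^2r^2}$. The range $|r|\ge\frac1{25}\log T$ is negligible. The range $|r|\ll T^{-0.99}$ yields the main term, by Proposition \ref{low}(i). The rest is a sum of wave packets with coefficients $O(M\rho(1+MU/T)^{-A})$. Apply Proposition \ref{high} with $V_1=V_2=V_\infty$ and $J=0$. For $\rho\le M^{-1/2}$ it provides the factor $E(\log M)$, and for larger $\rho$ the coefficients do. Summation over dyadic $U$ completes the proof.

\end{document}
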